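\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bx}{\mathbf x}
\newcommand{\1}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
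\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Exceptional sets beyond the trace class]
{Sharp Size of the Exceptional Set in the Aronszajn--Donoghue Theorem beyond the Trace Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Perturbation theory, singular spectrum, Schatten classes, Hausdorff dimension}

\begin{document}

\begin{abstract}
Let $K\ge0$ have cyclic range for a self-adjoint operator $A$, and let $\sigma$ be a singular measure. Liaw, Saksman and Treil showed that the spectral measure of $A+tK$ is mutually singular with $\sigma$ outside a Lebesgue null set of parameters $t$, and outside a countable set if $K$ is of trace class. We find the sharp law between these two statements. If $K$ is in the Schatten class $\fS_p$, $p>1$, and $\sigma$ is carried by a set of zero $d$-dimensional Hausdorff measure, then the exceptional set has zero Hausdorff measure in dimension $d(p-1)/(p-d)$. This exponent is optimal for all $p$ and $d$. We also show that countability fails in every operator ideal larger than the trace class, and that positivity of $K$ cannot be omitted.
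\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Notation and conventions}

Hilbert spaces are complex and separable, and operators are bounded. Measures are finite, positive and Borel. The \emph{spectral measure} of a self-adjoint operator means a scalar spectral measure of maximal type. The constant $C$ may change from line to line.

\begin{itemize}
\item $\fS_p$ is the Schatten class. By $\fS_\infty$ we mean \emph{all bounded} operators.
\item $\bE_t$ is the projection-valued spectral measure of $A_t=A+tK$.
\item $\Lambda^s$ is $s$-dimensional Hausdorff measure, and $\dim$ is Hausdorff dimension. For a gauge $h$ (continuous, increasing, $h(0)=0$), $\Lambda^h$ is the associated Hausdorff measure.
\item $\cM$ is multiplication by the independent variable.
\item $\ee(x)=e^{2\pi ix}$ and $\partial=\frac1{2\pi i}\frac{\dd}{\dd x}$.
\item $H^1(0,L)$ is the Sobolev space with $\|y\|_{H^1}^2=\|y\|_{L^2}^2+\|\partial y\|_{L^2}^2$.
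\end{itemize}

\section{Introduction and main results}

By the Aronszajn--Donoghue theorem \cite{Aron,Don}, different members of a cyclic rank one family $A_t=A+tK$ have mutually singular singular parts. In higher rank some parameters have to be excluded, and one asks how many. For self-adjoint $A$, $K$ and a singular measure $\sigma$ on $\R$, define the \emph{exceptional set}
\[
E=\{t\in\R:\ \text{the spectral measure of $A_t$ is not mutually singular with }\sigma\}.
\]
Suppose that $K\ge0$ and that $\Ran K$ is cyclic for $A$. The finite rank case was studied in \cite{LT,LTV}. Recently Liaw, Saksman and Treil \cite[Theorems 1.1 and 1.2]{LST} proved that $E$ always has Lebesgue measure zero, and that it is countable for $K\in\fS_1$.

In this paper we determine how large $E$ can be in terms of the Schatten class of $K$ and the dimension of $\sigma$.

\subsection{Dimension of the exceptional set}
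For $1<p\le\infty$ and $0<d\le1$, define $\alpha=\alpha(p,d)\in(0,1]$ by
\begin{equation}\label{e:alpha}
\frac\alpha d+\frac{1-\alpha}p=1,\qquad\text{that is,}\qquad
\alpha=\frac{1-1/p}{1/d-1/p}.
\end{equation}
Thus $\alpha=d(p-1)/(p-d)$ for finite $p$, and $\alpha(\infty,d)=d$.

\begin{theo}\label{t:main}
Let $1<p\le\infty$ and $0<d\le1$. Let $A=A^*$, let $0\le K\in\fS_p$, and let $\Ran K$ be cyclic for $A$. If $\sigma$ is carried by a set of zero $\Lambda^d$ measure, then
\[
\Lambda^{\alpha(p,d)}(E)=0 .
\]
Moreover, $E$ is a countable union of compact sets, and hence is meager.
\end{theo}

For $p=\infty$, $d=1$ the first assertion is \cite[Theorem 1.1]{LST}. The set $E$ was shown there to be Borel. At the endpoint $p=1$ our argument gives the countability theorem of \cite{LST} with an explicit bound, see Remark \ref{r:trace}.

The closest earlier estimates come from spectral averaging over singular distributions of the parameter. See Marx \cite{Marx} for rank one, and Combes--Hislop--Klopp \cite{CHK} and Stollmann \cite{St} for bounded $K\ge0$. Together with Frostman's lemma, the latter estimates already give the exponent $\alpha(\infty,d)=d$. What is new is the strictly smaller exponent for $p<\infty$ and $d<1$ (for example, $\alpha(2,1/2)=1/3$), and its optimality.

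\begin{theo}\label{t:sharp}
Let $1<p\le\infty$ and $0<d\le1$. There exist $A=A^*$, a compact operator $0\le K\in\fS_p$ whose range is cyclic for $A$, and a probability measure $\sigma$ on a compact set of zero $\Lambda^d$ measure, such that $\dim E=\alpha(p,d)$.
\end{theo}

\subsection{The trace class cannot be enlarged}
For general singular measures there is nothing between the two theorems of \cite{LST} on the scale of Hausdorff measures.

\begin{theo}\label{t:ideal}
Let $\fJ$ be a two-sided operator ideal that strictly contains $\fS_1$, and let $h$ be a gauge with $h(r)/r\to\infty$ as $r\to0$. There exist $A=A^*$, an operator $0\le K\in\fJ$ whose range is cyclic for $A$, and a singular measure $\sigma$, such that $\Lambda^h(E)>0$. In particular, $E$ can have dimension $1$.
\end{theo}

This is a counterpart for singular spectrum of Kuroda's theorem \cite{Ku}, which singles out the trace class for the stability of absolutely continuous spectrum.

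In both theorems we obtain a compact set $F\ni0$ of the stated size such that $\sigma$ is absolutely continuous with respect to the spectral measure of $A_t$ for every $t\in F$. In particular, the singular parts of $A$ and $A_t$ are not mutually singular for any $t\in F$.

\subsection{Several parameters, and the sign of the perturbation}
For $\vec t\in\R^n$ write $K_{\vec t}=\sum_{k}t_kK_k$. For trace class operators $K_k$, the next statement holds with the bound $n-1$, by \cite[Theorem 1.6]{LST}.

\begin{theo}\label{t:many}
Let $p$, $d$, $\sigma$ be as in Theorem \ref{t:main}. Let $A$ be self-adjoint, and let $K_1,\dots,K_n\in\fS_p$ be self-adjoint. Suppose that $K_{\vec\tau}\ge0$ and $\Ran K_{\vec\tau}$ is cyclic for $A$ for all $\vec\tau$ in a subset of $S^{n-1}$ of positive surface measure. Then the spectral measure of $A+K_{\vec t}$ is mutually singular with $\sigma$ for all $\vec t$ outside a set of dimension at most $n-1+\alpha(p,d)$.
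\end{theo}

It is left open in \cite{LST} whether Theorems 1.1 and 1.2 of that paper need the assumption $K\ge0$. They do, as a classical singular matrix pencil shows. On $\C^3$ take
\[
A+tK=\begin{pmatrix}0&1&t\\1&0&0\\t&0&0\end{pmatrix}.
\]
Here $\Ran K$ is spanned by $e_1,e_3$, and $Ae_1=e_2$, so $\Ran K$ is cyclic. The vector $te_2-e_3$ lies in $\Ker A_t$ for every $t$. Hence $E=\R$ for $\sigma=\delta_0$.

\subsection{Plan of the paper}
Section \ref{s:sieve} contains a large sieve inequality for the operators $A_t$, which gives Theorems \ref{t:main} and \ref{t:many} in Section \ref{s:upper}. The examples take more work. In Section \ref{s:real} we build pairs $(A,K)$ from systems of waves on intervals. Suitable systems are constructed in Section \ref{s:stack}, and their parameters are chosen in Section \ref{s:lower}.

\section{A large sieve inequality for compressed spectral measures}\label{s:sieve}

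Let $K\ge0$. For a bounded interval $I$ put
\[
\bM_t(I)=K^{1/2}\bE_t(I)K^{1/2},\qquad
\rho_t(I)=\|\bM_t(I)\|=\|\bE_t(I)K\bE_t(I)\|.
\]
One can think of $\rho_t(I)$ as the top speed at which the spectrum of $A_t$ moves through $I$.

We use the Hilbert inequality of Montgomery and Vaughan \cite{MV}. It says that if real numbers $t_1,\dots,t_N$ satisfy $|t_j-t_k|\ge\tau>0$ for $j\ne k$, then the matrix with zero diagonal and off-diagonal entries $(t_j-t_k)^{-1}$ has norm at most $\pi/\tau$. Tensoring with the identity, we get for vectors $f_j,g_j$ in a Hilbert space
\begin{equation}\label{e:MV}
\Bigl|\sum_{j\ne k}\frac{\ip{g_j,f_k}}{t_j-t_k}\Bigr|
\le\frac\pi\tau\Bigl(\sum_j\|g_j\|^2\Bigr)^{1/2}\Bigl(\sum_j\|f_j\|^2\Bigr)^{1/2}.
\end{equation}
The next proof is modeled on their derivation of the large sieve from Hilbert's inequality.

\begin{theo}\label{t:sieve}
If $|t_j-t_k|\ge\tau$ for $j\ne k$, then
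\[
\Bigl\|\sum_{j=1}^N\bM_{t_j}(I)\Bigr\|\le\max_j\rho_{t_j}(I)+\frac{\pi|I|}\tau .
\]
\end{theo}

\begin{proof}
Define $G$ on the external direct sum $\bigoplus_j\Ran\bE_{t_j}(I)$ by $G(f_j)_j=\sum_jK^{1/2}f_j$. Then $GG^*=\sum_j\bM_{t_j}(I)$, so we have to estimate $\|G\|^2$.

Let $\lambda$ be the center of $I$ and put $g_j=(A_{t_j}-\lambda)f_j$. Then $\|g_j\|\le\frac12|I|\,\|f_j\|$, and by self-adjointness
\[
\ip{g_j,f_k}-\ip{f_j,g_k}=(t_j-t_k)\ip{Kf_j,f_k}.
\]
Applying \eqref{e:MV} twice, we obtain
\begin{align*}
\|G(f_j)_j\|^2&=\sum_j\ip{Kf_j,f_j}+\sum_{j\ne k}\frac{\ip{g_j,f_k}-\ip{f_j,g_k}}{t_j-t_k}\\
&\le\Bigl(\max_j\rho_{t_j}(I)+\frac{\pi|I|}\tau\Bigr)\sum_j\|f_j\|^2.\qedhere
\end{align*}
\end{proof}

For a unit vector $\bx$ let $\mu_t^\bx=\ip{\bE_t(\cdot)K^{1/2}\bx,K^{1/2}\bx}$. The function $t\mapsto\mu^\bx_t(I)$ is Borel, since $\1_I$ is a bounded pointwise limit of continuous functions. Taking the supremum over a countable dense set of unit vectors, we see that $t\mapsto\rho_t(I)$ is Borel too.

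The following averaging estimate is of the type found in \cite{CHK,St}, but its constant is governed by the local quantity $\rho_t(I)$ instead of $\|K\|$.

\begin{cor}\label{c:aver}
Let $0<\alpha\le1$, and let $\nu$ be a measure with $\nu(Q)\le|Q|^\alpha$ for all intervals $Q$. If $|I|>0$ and $b>0$, then
\[
\int_{\{t:\,\rho_t(I)\le b\}}\mu_t^\bx(I)\,\nu(\dd t)\le2(1+\pi)\,b^{1-\alpha}|I|^\alpha .
\]
\end{cor}

\begin{proof}
Put $\tau=|I|/b$. Let $m_j$ be the supremum of $\mu_t^\bx(I)$ over those $t\in[j\tau,(j+1)\tau)$ for which $\rho_t(I)\le b$, with $m_j=0$ if there are none. Points in different intervals with even $j$ are $\tau$-separated. So Theorem \ref{t:sieve} gives $\sum_{j\text{ even}}m_j\le(1+\pi)b$, and likewise for odd $j$. The integral is at most $\tau^\alpha\sum_jm_j$.
\end{proof}

\begin{lem}\label{l:speed}
If $1\le p<\infty$ and the intervals $I_k$ are disjoint, then $\sum_k\rho_t(I_k)^p\le\tr K^p$.
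\end{lem}

\begin{proof}
Ignore the intervals with $\bE_t(I_k)=0$. Any unit vectors $f_k\in\Ran\bE_t(I_k)$ are orthonormal. By Jensen's inequality, $\sum_k\ip{Kf_k,f_k}^p\le\sum_k\ip{K^pf_k,f_k}\le\tr K^p$. Now take the supremum over the $f_k$.
\end{proof}

\section{The large sieve implies Theorems \ref{t:main} and \ref{t:many}}\label{s:upper}

\subsection{Overlap of measures}
For two measures on $\R$, let $[\mu,\sigma]$ be the total mass of their minimum $\mu\wedge\sigma$. It vanishes exactly when $\mu\perp\sigma$. It equals the infimum of $\mu(\Delta)+\sigma(\R\setminus\Delta)$ over Borel sets $\Delta$. Approximating $\1_\Delta$ in $L^1(\mu+\sigma)$ gives
\begin{equation}\label{e:overlap}
[\mu,\sigma]=\inf\Bigl\{\int\varphi\,\dd\mu+\int(1-\varphi)\,\dd\sigma:\ \varphi\in C(\R),\ 0\le\varphi\le1\Bigr\}.
\end{equation}
For continuous $\varphi$ the map $t\mapsto\varphi(A_t)$ is norm continuous. Therefore $\omega_\bx(t):=[\mu_t^\bx,\sigma]$ is an upper semicontinuous function of $t$.

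A closed subspace containing $\Ran K$ is invariant for $A$ if and only if it is invariant for $A_t$. So if $\Ran K$ is cyclic for $A$, it is cyclic for every $A_t$. For an orthonormal basis $\{\bx_k\}$, the measure $\sum_k2^{-k}\mu_t^{\bx_k}$ then has maximal type for $A_t$. Hence
\begin{equation}\label{e:union}
E=\bigcup_{k,m}\{t\in[-m,m]:\ \omega_{\bx_k}(t)\ge1/m\},
\end{equation}
and all the sets on the right are compact.

\subsection{Proof of Theorem \ref{t:main}}
By Frostman's lemma \cite[Chapter 8]{Mat}, a compact set of positive $\Lambda^\alpha$ measure carries a nonzero measure $\nu$ with $\nu(Q)\le|Q|^\alpha$ for all intervals $Q$. In view of \eqref{e:union}, it suffices to prove that $\int\omega_\bx\,\dd\nu=0$ for every such $\nu$ and every unit vector $\bx$.

Fix $\eta>0$. Cover a carrier of $\sigma$ by half-open dyadic intervals $I_k$ with $\sum_k|I_k|^d<\eta$. Keeping only the maximal ones, we may assume that they are disjoint. We also discard those with $\sigma(I_k)=0$. Then
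\[
\omega_\bx(t)\le\sum_k\min\{\mu_t^\bx(I_k),\sigma(I_k)\}.
\]
If $p=\infty$, then $\alpha=d$, and Corollary \ref{c:aver} with $b=\|K\|$ gives $\int\omega_\bx\,\dd\nu\le C\eta$. This settles that case.

Let $p<\infty$. Fix $R>0$ and put $b_k=(R\sigma(I_k))^{1/p}$. By Lemma \ref{l:speed}, for each $t$,
\[
\sum_{k:\ \rho_t(I_k)>b_k}\sigma(I_k)\le\frac1R\sum_k\rho_t(I_k)^p\le\frac{\tr K^p}R .
\]
Consequently
\begin{equation}\label{e:split}
\omega_\bx(t)\le\frac{\tr K^p}R+\sum_{k:\ \rho_t(I_k)\le b_k}\mu_t^\bx(I_k).
\end{equation}
By Corollary \ref{c:aver}, the $\nu$-integral of the last sum is at most
\[
CR^{(1-\alpha)/p}\sum_k\sigma(I_k)^{(1-\alpha)/p}\bigl(|I_k|^d\bigr)^{\alpha/d}
\le C\bigl(R\sigma(\R)\bigr)^{(1-\alpha)/p}\eta^{\alpha/d}.
\]
Here we used H\"older's inequality, whose exponents match by \eqref{e:alpha}. Letting $\eta\to0$ and then $R\to\infty$, we get $\int\omega_\bx\,\dd\nu=0$.

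Finally, the compact sets in \eqref{e:union} are Lebesgue null, hence nowhere dense. \qed

\begin{rem}\label{r:trace}
Let $K\in\fS_1$, and let $\sigma$ be any singular measure. Suppose that $\omega_\bx\ge\e$ at $N$ distinct points, which are $\tau$-separated for some $\tau>0$. Inequality \eqref{e:split} is valid with $p=d=1$. Summing it over these points and using Theorem \ref{t:sieve} for each $I_k$ gives
\[
N\e\le N\tr K/R+R\sigma(\R)+\pi\eta/\tau .
\]
Let $\eta\to0$ and take $R=2\tr K/\e$. We get
\[
\#\{t:\omega_\bx(t)\ge\e\}\le4\e^{-2}\sigma(\R)\tr K ,
\]
which is a quantitative form of \cite[Theorem 1.2]{LST}.
\end{rem}

\subsection{Proof of Theorem \ref{t:many}}
We may assume that $n\ge2$. We slice by lines, as in \cite{LTV,LST}. Apply \eqref{e:overlap} to the scalar spectral measures of $A+K_{\vec t}$ associated with the vectors of an orthonormal basis. As above, this shows that the exceptional set $E\subset\R^n$ is a countable union of compact sets.

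The cone $\{\vec\tau:K_{\vec\tau}\ge0\}$ is convex, so its boundary is a null set. We may therefore assume that the given directions lie in its interior. For such $\vec\tau$ we have $K_{\vec\tau}\pm\e K_k\ge0$ for small $\e$. Thus $\Ker K_{\vec\tau}\subset\Ker K_k$, and the closure of $\Ran K_{\vec\tau}$ contains every $\Ran K_k$. It follows that $\Ran K_{\vec\tau}$ is cyclic for every $A+K_{\vec t}$. By Theorem \ref{t:main}, every line parallel to $\vec\tau$ meets $E$ in a set of dimension at most $\alpha$.

Suppose that $n-1+\alpha<s<\dim E$. Then $E$ has a compact subset of finite positive $\Lambda^s$ measure. By the Marstrand--Mattila slicing theorem, in almost every direction some line meets this subset in dimension $s-n+1$; see \cite[Chapters 8 and 10]{Mat} for both facts. Since $s-n+1>\alpha$, this is a contradiction. \qed

\section{Channels and a realization theorem}\label{s:real}

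Let $S,F\subset[0,1]$ be compact, and let $\sigma$ be a probability measure on $S$. Points of $Z=S\times F$ are written $z=(\lambda,t)$ and $z'=(\lambda',t')$.

\begin{defn}
A \emph{channel} $c$ consists of a length $L_c\in\N$, an amplitude $w_c\in C(Z)$, and a nonincreasing profile $a_c:(0,L_c]\to(0,1]$ that is constant on each cell $(j-1,j]$. Its \emph{type} is the pair $(L_c,T_c)$, where $T_c=\int_0^{L_c}a_c$. Its \emph{wave} is the function $\phi_c(z)\in H^1(0,L_c)$ given by
\[
\phi_c(z)(x)=w_c(z)\,\ee\Bigl(\lambda x-t\int_0^xa_c\Bigr).
\]
\end{defn}

The wave depends continuously on $z$ in $H^1$, and
\begin{equation}\label{e:wave}
(\partial+ta_c)\phi_c(z)=\lambda\phi_c(z),\qquad
\|\phi_c(z)\|_{H^1}^2\le2L_c|w_c(z)|^2 .
\end{equation}
The \emph{flux} of the channel is the boundary term
\begin{equation}\label{e:flux}
\begin{split}
\Phi_c(z,z')&:=2\pi i\bigl(\ip{\partial\phi_c(z),\phi_c(z')}-\ip{\phi_c(z),\partial\phi_c(z')}\bigr)\\
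&\phantom{:}=w_c(z)\overline{w_c(z')}\,\bigl[\ee\bigl(L_c(\lambda-\lambda')-T_c(t-t')\bigr)-1\bigr].
\end{split}
\end{equation}
It depends on the profile only through the type. For $t\in F$ and $f\in L^2(\sigma)$ put
\[
X_t^cf=\int_S\phi_c(\lambda,t)f(\lambda)\,\sigma(\dd\lambda)\in H^1(0,L_c).
\]

\begin{theo}\label{t:real}
Let $\cC$ be a countable family of channels, one of which has amplitude identically $1$. Let $\kappa_c\ge0$, $c\in\cC$, be numbers. Assume that
\begin{enumerate}
\item[(i)] $\sup_{z\in Z}\sum_c(1+\kappa_cL_c)|w_c(z)|^2<\infty$;
\item[(ii)] $\sum_c\Phi_c(z,z')=0$ for all $z,z'\in Z$;
\item[(iii)] for each $t\in F$, the map $X_t=(X^c_t)_c$ is bounded from $L^2(\sigma)$ to $\cH_0=\bigoplus_cL^2(0,L_c)$.
\end{enumerate}
Let $K_*$ be the diagonal operator with entries
\begin{equation}\label{e:entries}
\frac{a_c(j)}{(1+\kappa_c)\,k^2},\qquad c\in\cC,\quad j=1,\dots,L_c,\quad k=1,2,\dots
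\end{equation}
Then there are bounded operators $A=A^*$ and $K=Y^*K_*Y$, with $Y$ bounded and $\Ran K$ cyclic for $A$, such that $\sigma$ is absolutely continuous with respect to the spectral measure of $A+tK$ for every $t\in F$.
\end{theo}

Formula \eqref{e:wave} suggests taking $\partial$ for $A$ and multiplication by the profiles for $K$. The first operator is unbounded and the second is not compact. We repair both defects by enlarging the space and then compressing to a subspace of smooth vectors.

\subsection{The derivative of a wave}
Define $D_c$ on $L^2(0,L_c)$ as follows: extend by zero, multiply the Fourier transform $\int y(x)\ee(-\xi x)\,\dd x$ by $\xi\1_{[-2,2]}(\xi)$, invert, and restrict to $(0,L_c)$. Clearly $\|D_c\|\le2$.

\begin{lem}\label{l:psi}
The function $\psi_c(z):=\partial\phi_c(z)-D_c\phi_c(z)$ satisfies $\|\psi_c(z)\|_{L^2}\le C|w_c(z)|$ with an absolute constant $C$.
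\end{lem}

\begin{proof}
We may assume that $w_c(z)=1$. The function $r=\lambda-ta_c$ is monotone and takes values in $[-1,1]$. Put $\eta_\xi(x)=\phi_c(z)(x)\ee(-\xi x)$, so that $|\eta_\xi|=1$ and $\partial\eta_\xi=(r-\xi)\eta_\xi$. Then $\psi_c(z)$ is the restriction of a function on $\R$ whose Fourier transform equals
\[
\int_0^{L_c}\partial\eta_\xi\,\dd x\quad\text{for }|\xi|\le2,\qquad
\int_0^{L_c}\frac r{r-\xi}\,\partial\eta_\xi\,\dd x\quad\text{for }|\xi|>2 .
\]
The first integral has modulus at most $1/\pi$. In the second, the factor $r/(r-\xi)$ is monotone in $x$ and has modulus at most $2/|\xi|$. Integration by parts bounds that integral by $4/(\pi|\xi|)$. Plancherel's theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:real}}

\subsubsection{The space}
Let $\cG=\bigoplus_c\bigl(L^2(0,L_c)\oplus H^1(0,L_c)\bigr)$, and put
\[
\Upsilon(z)=\bigl(\psi_c(z),\kappa_c^{1/2}\phi_c(z)\bigr)_c .
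\]
By (i), \eqref{e:wave} and Lemma \ref{l:psi}, this is a bounded $\cG$-valued function, and its components are continuous. Hence $(V_tf)(\lambda)=f(\lambda)\Upsilon(\lambda,t)$ defines a bounded operator $V_t:L^2(\sigma)\to L^2(\sigma;\cG)$ with $V_t\cM=\cM V_t$. Put $U_tf=(X_tf,V_tf)$. Let $\cH_1\subset\cH_0\oplus L^2(\sigma;\cG)$ be the closed span of the ranges of $U_t$, $t\in F$.

For $v\in L^2(\sigma;\cG)$ write $\int v\,\dd\sigma=(P_cv,Q_cv)_c$. Then
\[
\sum_c\bigl(\|P_cv\|_{L^2}^2+\|Q_cv\|_{H^1}^2\bigr)\le\|v\|^2 .
\]
Every vector $(y,v)=U_tf$ satisfies, for all $c$,
\[
y_c\in H^1(0,L_c),\qquad\partial y_c=D_cy_c+P_cv,\qquad\kappa_c^{1/2}y_c=Q_cv .
\]
These relations are linear and do not involve $t$. They also pass to limits, because the second one upgrades $L^2$ convergence of the $y_c$ to $H^1$ convergence. So they hold throughout $\cH_1$, and we obtain
\begin{equation}\label{e:smooth}
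\sum_c(1+\kappa_c)\|y_c\|_{H^1}^2\le C\|(y,v)\|^2,\qquad(y,v)\in\cH_1 .
\end{equation}

\subsubsection{The operators}
By \eqref{e:smooth}, the formulas
\begin{align*}
\ip{A_1(y,v),(\tilde y,\tilde v)}&=\sum_c\ip{\partial y_c,\tilde y_c}_{L^2}+\ip{\cM v,\tilde v},\\
\ip{K_1(y,v),(\tilde y,\tilde v)}&=\sum_c\ip{a_cy_c,\tilde y_c}_{L^2}
\end{align*}
define bounded operators on $\cH_1$, and $K_1\ge0$.

By (i), the sum $\sum_c|\Phi_c|$ is bounded on $Z\times Z$. So we may integrate (ii) termwise against $f(\lambda)\overline{g(\lambda')}\,\sigma(\dd\lambda)\sigma(\dd\lambda')$. Since $\cM$ is self-adjoint, this gives $\ip{A_1U_tf,U_{t'}g}=\ip{U_tf,A_1U_{t'}g}$. Thus $A_1=A_1^*$. By \eqref{e:wave} we have $(\partial+ta_c)X_t^cf=X_t^c\cM f$, and therefore
\begin{equation}\label{e:intertw}
(A_1+tK_1)U_t=U_t\cM,\qquad t\in F .
\end{equation}

\subsubsection{The factorization}
Let $\{\epsilon_{j,k}\}_{k\ge1}$ be the orthonormal cosine basis of $L^2(j-1,j)$, with $\epsilon_{j,k}$ proportional to $\cos\pi(k-1)x$. For $y\in H^1(j-1,j)$, integration by parts and Bessel's inequality for the sine system give $\sum_kk^2|\ip{y,\epsilon_{j,k}}|^2\le C\|y\|_{H^1}^2$. By \eqref{e:smooth}, the operator
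\[
Y_1(y,v)=\bigl((1+\kappa_c)^{1/2}\,k\,\ip{y_c,\epsilon_{j,k}}\bigr)_{c,j,k}
\]
is bounded from $\cH_1$ to $\ell^2$. The profiles are constant on cells, so Parseval's identity gives $K_1=Y_1^*K_*Y_1$.

\subsubsection{Cyclicity}
Let $\cH$ be the smallest closed $A_1$-invariant subspace containing $\Ran K_1$, and let $\Pi$ be the orthogonal projection onto it. This subspace reduces $A_1$ and $K_1$, and $K_1=K_1\Pi$. Let $A$, $K$, $Y$ be the restrictions of $A_1$, $K_1$, $Y_1$ to $\cH$. Then $K=Y^*K_*Y$, and $\Ran K$ is cyclic for $A$.

Fix $t\in F$. By \eqref{e:intertw}, $A_t\Pi U_t=\Pi U_t\cM$. Hence $\bE_t(\Delta)\Pi U_t\1=\Pi U_t\1_\Delta$ for Borel sets $\Delta$. Suppose that $\bE_t(\Delta)=0$. Then $K_1U_t\1_\Delta=0$. The profiles are strictly positive, so $X_t^c\1_\Delta=0$ for every $c$. For the channel with amplitude $1$, the continuous function $X_t^c\1_\Delta$ takes the value $\sigma(\Delta)$ at $x=0$. Thus $\sigma(\Delta)=0$. \qed

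\section{Stacking of channels}\label{s:stack}

The construction below is modeled on cutting and stacking in ergodic theory, where towers with large eigenvalue groups are classical, see \cite{Aar,HMP}. Each new tower consists of $q_n$ copies of the previous one and a spacer. Keeping all these copies would destroy the compactness of $K$. We keep the previous tower in just one linear combination of the copies, and replace each of the other combinations by a single channel.

\subsection{The sets $S$ and $F$}
Let $u_n,v_n\ge1$ and $g_n\ge3$ be integers, $n\ge1$. Put
\[
L_n=2^{u_n},\qquad T_n=2^{v_n},\qquad\gamma_n=2^{-g_n},\qquad q_n=2\cdot4^n/\gamma_n ,
\]
and assume that
\begin{equation}\label{e:growth}
L_{n+1}\ge2q_nL_n,\qquad T_{n+1}\ge2q_nT_n .
\end{equation}
Let $S$ be the set of sums $\sum_{k\ge1}\beta_k2^{-k}$, $\beta_k\in\{0,1\}$, in which $\beta_k=0$ whenever $u_n<k\le u_n+g_n$ for some $n$. We call these positions \emph{frozen}. Define $F$ in the same way, with frozen positions $v_n<k\le v_n+g_n+n$. Let $\sigma$ on $S$ and $\nu$ on $F$ be the distributions obtained by choosing the other digits independently and fairly.

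Both sets are compact. By \eqref{e:growth}, the frozen blocks are disjoint and infinitely many positions are free. So neither measure has atoms. An interval of length at most $2^{-k}$ overlaps the interiors of at most two dyadic intervals of length $2^{-k}$. Therefore
\begin{alignat}{2}
\sigma(I)&\le\frac2{L_n\gamma_1\cdots\gamma_{n-1}}&\qquad&\text{if }|I|\le1/L_n,\label{e:sigma}\\
\nu(I)&\le2\cdot2^{\zeta(k)-k}&&\text{if }|I|\le2^{-k},\label{e:nu}
\end{alignat}
where $\zeta(k)$ is the number of frozen positions of $F$ among the first $k$.

The set $S$ is covered by $L_n\gamma_1\cdots\gamma_{n-1}$ intervals of length $\gamma_n/L_n$. Since $\gamma_1\cdots\gamma_{n-1}\to0$,
\begin{equation}\label{e:Snull}
\Lambda^d(S)=0\qquad\text{if }u_n+g_n\ge u_n/d\ \text{ for all }n .
\end{equation}
Finally, the frozen digits ensure that
\begin{equation}\label{e:theta}
\theta_n(z):=L_n\lambda-T_nt\in\Z+J_n\quad\text{for }z\in Z,\qquad J_n:=[-2^{-n}\gamma_n,\gamma_n].
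\end{equation}

\subsection{The channels}
Lemma \ref{l:trig} below provides $1$-periodic trigonometric polynomials $\chi_{n,m}$, $0\le m<q_n$, such that
\begin{alignat}{2}
\sum_m\chi_{n,m}(\theta)\overline{\chi_{n,m}(\theta')}&=\sum_{j=0}^{q_n-1}\ee\bigl(j(\theta-\theta')\bigr),&\qquad&\theta,\theta'\in\R,\label{e:chi1}\\
|\chi_{n,0}(\theta)|^2&\ge\frac{(1-2^{-n-1})^2}{(1+3\cdot2^{-n})\gamma_n},&&\theta\in J_n,\label{e:chi2}\\
\sum_{m>M}|\chi_{n,m}(\theta)|^2&\le q_n4^{-M},&&\theta\in J_n,\ M\in\N,\ M\ge70\cdot4^n .\label{e:chi3}
\end{alignat}
On $Z$ define $W_1=1$ and $W_{n+1}=W_n/\chi_{n,0}(\theta_n)$. By \eqref{e:theta} and \eqref{e:chi2} these functions are continuous, and
\begin{equation}\label{e:W}
|W_n|^2\le C\gamma_1\cdots\gamma_{n-1}\le C8^{1-n}
\end{equation}
with an absolute constant $C$.

Put $q_0=L_0=T_0=\theta_0=0$. \emph{Generation $n$} consists of the following $q_n$ channels:
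\begin{itemize}
\item one \emph{spacer}, of type $(L_n-q_{n-1}L_{n-1},\,T_n-q_{n-1}T_{n-1})$ and amplitude $W_n\ee(q_{n-1}\theta_{n-1})$;
\item \emph{side channels} $m=1,\dots,q_n-1$, of type $(L_n,T_n)$ and amplitude $W_{n+1}\chi_{n,m}(\theta_n)$.
\end{itemize}
The first spacer has amplitude $1$. By \eqref{e:growth}, each channel $c$ of generation $n$ satisfies
\begin{equation}\label{e:types}
L_n/2\le L_c\le L_n,\qquad0<T_c\le T_n .
\end{equation}
Let $M_n=70\cdot4^n+\log_2(q_nL_n)$. Put $\kappa_c=q_n$ for the side channels of generation $n$ with $m>M_n$, and $\kappa_c=0$ for all other channels. The profiles will be chosen in Section \ref{s:lower}.

\begin{lem}\label{l:stack}
For any profiles that have the prescribed types, these channels satisfy assumptions \textup{(i)--(iii)} of Theorem \ref{t:real}.
\end{lem}

\begin{proof}
(i) By \eqref{e:chi1} and \eqref{e:chi3}, generation $n$ contributes at most
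\[
|W_n|^2+q_n|W_{n+1}|^2\bigl(1+q_nL_n4^{-M_n}\bigr)\le|W_n|^2+2q_n|W_{n+1}|^2 .
\]
Since $q_n\gamma_n=2\cdot4^n$, estimate \eqref{e:W} bounds this by $C2^{-n}$.

(ii) Let $\cC_n$ consist of the generations $1,\dots,n-1$ and the $n$th spacer. Write $\delta_n=\theta_n(z)-\theta_n(z')$ and $\Omega_n=W_n(z)\overline{W_n(z')}$. We claim that
\begin{equation}\label{e:telescope}
\sum_{c\in\cC_n}\Phi_c(z,z')=\Omega_n\bigl(\ee(\delta_n)-1\bigr).
\end{equation}
For $n=1$ this is \eqref{e:flux}. Assume it for $n$, and recall that $W_n=W_{n+1}\chi_{n,0}(\theta_n)$. After adding the side channels of generation $n$, the sum becomes
\[
\Omega_{n+1}\bigl(\ee(\delta_n)-1\bigr)\sum_{m=0}^{q_n-1}\chi_{n,m}(\theta_n(z))\overline{\chi_{n,m}(\theta_n(z'))}
=\Omega_{n+1}\bigl(\ee(q_n\delta_n)-1\bigr),
\]
by \eqref{e:chi1}. The next spacer has flux $\Omega_{n+1}\bigl(\ee(\delta_{n+1})-\ee(q_n\delta_n)\bigr)$. This proves \eqref{e:telescope}. The series in (ii) converges absolutely by (i), and $\Omega_n\to0$, so its sum is zero.

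(iii) Take $t'=t$. By \eqref{e:wave}, $\Phi_c(z,z')=2\pi i(\lambda-\lambda')\ip{\phi_c(z),\phi_c(z')}$. For $\lambda\ne\lambda'$, identity \eqref{e:telescope} therefore reads
\[
\sum_{c\in\cC_n}\ip{\phi_c(z),\phi_c(z')}=\Omega_n\int_0^{L_n}\ee\bigl(x(\lambda-\lambda')\bigr)\,\dd x .
\]
The diagonal $\lambda=\lambda'$ is null for $\sigma\times\sigma$. Using also $\1_{[0,L_n]}(x)\le e^\pi e^{-\pi x^2/L_n^2}$, we get
\begin{align*}
\sum_{c\in\cC_n}\|X_t^cf\|_{L^2}^2
&=\int_0^{L_n}\Bigl|\int\ee(x\lambda)W_n(\lambda,t)f(\lambda)\,\sigma(\dd\lambda)\Bigr|^2\dd x\\
&\le e^\pi\|W_n\|_\infty^2\iint L_ne^{-\pi L_n^2(\lambda-\lambda')^2}|f(\lambda)f(\lambda')|\,\sigma(\dd\lambda)\sigma(\dd\lambda').
\end{align*}
By \eqref{e:sigma}, the $\sigma$-integral of the kernel $L_ne^{-\pi L_n^2(\lambda-\lambda')^2}$ in either variable is at most $C/(\gamma_1\cdots\gamma_{n-1})$. The Schur test and \eqref{e:W} now bound the right side by $C\|f\|^2$, uniformly in $n$.
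\end{proof}

\section{Proof of Theorems \ref{t:sharp} and \ref{t:ideal}}\label{s:lower}

Once the parameters and profiles are chosen, Lemma \ref{l:stack} and Theorem \ref{t:real} give $A$ and $K=Y^*K_*Y\ge0$ with cyclic range and with $F\subset E$. It remains to control $K_*$ and the sizes of $S$ and $F$.

\subsection{Proof of Theorem \ref{t:sharp}}
Put
\[
g_n=\lceil(1/d-1)u_n\rceil+3,\qquad v_n=\lfloor(1-1/p)u_n-\sqrt{u_n}\rfloor .
\]
Choose $u_n\ge4^n$ inductively, so large that $v_n\ge1$, that \eqref{e:growth} holds, and that $\sum_{j<n}(g_j+j)\le u_n/n$. Then $\Lambda^d(S)=0$ by \eqref{e:Snull}.

Take constant profiles $a_c=T_c/L_c$. By \eqref{e:types}, in generation $n$ we have
\[
0<a_c\le2T_n/L_n\le2^{1-\sqrt{u_n}}L_n^{-1/p}\le1 .
\]
These bounds tend to zero and each generation has finitely many cells. So $K_*$ is compact, which is all we need when $p=\infty$. For $p<\infty$, the sum of $(1+\kappa_c)^{-p}$ over generation $n$ is at most $M_n+2\le Cu_n$. Hence, by \eqref{e:entries},
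\[
\tr K_*^p\le C\sum_nu_nL_n\bigl(2^{-\sqrt{u_n}}L_n^{-1/p}\bigr)^p
=C\sum_nu_n2^{-p\sqrt{u_n}}<\infty .
\]

On the range $v_n\le k<v_{n+1}$, the ratio $\zeta(k)/k$ is largest at the end of the frozen block. Its value there is
\[
\frac{\sum_{j\le n}(g_j+j)}{v_n+g_n+n}\longrightarrow\frac{1/d-1}{1/d-1/p}=1-\alpha .
\]
By \eqref{e:nu}, for each $0<s<\alpha$ we have $\nu(I)\le C_s|I|^s$ for all intervals $I$. The mass distribution principle gives $\dim E\ge\dim F\ge\alpha$. The opposite inequality follows from Theorem \ref{t:main}. \qed

\subsection{Proof of Theorem \ref{t:ideal}}
The ideal $\fJ$ contains a diagonal operator with entries $1\ge s_1\ge s_2\ge\dots>0$ such that $\sum_is_i=\infty$. Indeed, a proper ideal consists of compact operators, and we take the singular values of a contraction in $\fJ\setminus\fS_1$. If $\fJ$ is not proper, take $s_i=1/i$.

Let $g_n=3$ for all $n$. Then $\sigma$ is singular, by \eqref{e:Snull} with $d=1$. Choose $v_n$ inductively, so large that $T_{n+1}\ge2q_nT_n$ and
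\[
h(r)/r\ge2^{\sum_{j\le n}(3+j)}\qquad\text{for }0<r\le2^{-v_n}.
\]
If $2^{-k-1}<|I|\le2^{-k}$ and $v_n\le k<v_{n+1}$, then \eqref{e:nu} gives $\nu(I)\le4|I|2^{\zeta(k)}\le4h(|I|)$. Thus $\Lambda^h(F)\ge1/4$.

We now choose the lengths and the profiles. Put $k_n=2^nq_nT_n$ and $N_n=q_nk_n$. These numbers do not depend on the lengths. Start with $i_1=0$. Given $i_n$, put $b_{n,j}=s_{i_n+jN_n}$ for $j\ge1$. By monotonicity, $\sum_jb_{n,j}=\infty$. So we can take $L_n$ to be a power of two with
\[
L_n\ge2q_{n-1}L_{n-1},\qquad\sum_{j\le L_n/2}b_{n,j}\ge T_n .
\]
Set $i_{n+1}=i_n+L_nN_n$. For a channel $c$ of generation $n$, let $a_c(j)=r_cb_{n,j}$, where the constant $r_c$ is chosen so that $\int a_c=T_c$. By \eqref{e:types}, $0<r_c\le1$, so this is an admissible profile.

Split the entries \eqref{e:entries} of generation $n$ into those with $k>k_n$ and those with $k\le k_n$. The entries of the first kind, over all generations, have sum at most $\sum_nq_nT_n/k_n<\infty$. They form a trace class operator.

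For fixed $n$ and $j$ there are at most $N_n$ entries of the second kind. Each of them is at most $b_{n,j}$, and $b_{n,j}\le s_i$ for the $N_n$ indices
\[
i_n+(j-1)N_n<i\le i_n+jN_n .
\]
These ranges are disjoint for different pairs $(n,j)$ with $j\le L_n$. So the entries of the second kind are dominated by terms $s_i$ with distinct indices, and they form an operator in $\fJ$. Since $\fS_1\subset\fJ$, we conclude that $K_*\in\fJ$, and hence $K\in\fJ$.

The choice $h(r)=r\log(1/r)$ near $0$ gives $\dim E=1$. \qed

\appendix
\section{A basis of trigonometric polynomials}

\begin{lem}\label{l:trig}
For each $n$ there exist $1$-periodic trigonometric polynomials $\chi_{n,m}$, $0\le m<q_n$, that satisfy \eqref{e:chi1}--\eqref{e:chi3}.
\end{lem}

\begin{proof}
We omit the index $n$, and put $\e=2^{-n}$ and $N=q/2=\e^{-2}\gamma^{-1}$. The interval $J'=[-2\e\gamma,(1+\e)\gamma]$ has length $(1+3\e)\gamma<1$. Let $f$ be the convolution on $\R/\Z$ of $\1_{J'}$ with the Fej\'er kernel $N^{-1}\sin^2(\pi Nx)/\sin^2(\pi x)$.

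For $|x|\le1/2$ this kernel is at most $1/(4Nx^2)$. So its mass outside $[-\e\gamma,\e\gamma]$ is at most $1/(2N\e\gamma)=\e/2$. Hence $f\ge1-\e/2$ on $J$, while $\|f\|_2^2\le(1+3\e)\gamma$. The function $\chi_0(\theta)=\ee(N\theta)f(\theta)/\|f\|_2$ therefore satisfies \eqref{e:chi2}.

The frequencies of $\chi_0$ lie in $\{1,\dots,q-1\}$. So $\chi_0(\theta)=\ip{\mathbf v(\theta),\mathbf b_0}$ for a unit vector $\mathbf b_0\in\C^q$, where $\mathbf v(\theta)=(\ee(j\theta))_{j=0}^{q-1}$. Apply the Gram--Schmidt process to
\[
\mathbf b_0,\ (1)_j,\ (j)_j,\ \dots,\ (j^{q-1})_j ,
\]
skipping the dependent vector. This gives an orthonormal basis $\mathbf b_0,\dots,\mathbf b_{q-1}$. Put $\chi_m(\theta)=\ip{\mathbf v(\theta),\mathbf b_m}$. Then \eqref{e:chi1} is Parseval's identity.

In \eqref{e:chi3} we may assume that $M<q-1$. The left side is then the squared distance from $\mathbf v(\theta)$ to the span of $\mathbf b_0,\dots,\mathbf b_M$. This span contains all polynomials in $j$ of degree less than $M$. For $|\theta|\le\gamma$ and $0\le j<q$, the Taylor polynomial of degree $M-1$ approximates $\ee(j\theta)$ within
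\[
\frac{(2\pi q\gamma)^M}{M!}\le\Bigl(\frac{4\pi e\,4^n}M\Bigr)^M\le2^{-M}.
\]
Summing the squares over $j$ gives \eqref{e:chi3}.
\end{proof}

\end{document}
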